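\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Higher variations of free L\'evy processes]{A short proof of convergence to the higher variations of a free L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anshelevich and Wang proved that if the partial sums of a free, identically distributed array converge in distribution to a free L\'evy process, then the sums of powers, and of more general functions, of its entries converge as well. They also expressed the limits through the L\'evy-It\^o decomposition. We give a short proof of this theorem in full generality. The Voiculescu transform of the process is the value of a linear functional at the function $zx/(z-x)$, and we show that applying a function $p$ to the array amounts to substituting $p(x)$ for $x$. The appendix contains a proof of the two limit theorems for free convolution that we use.
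\end{abstract}

\maketitle

\section{Introduction}

Let $\set{X(t) : t \geqslant 0}$ be a free L\'evy process. This means that the $X(t)$ are self-adjoint operators affiliated to a $W^\ast$-probability space, $X(0) = 0$, the increments over disjoint intervals are free, and the distribution of $X(t) - X(s)$ depends only on $t - s$ and tends weakly to $\delta_0$ as $t - s \rightarrow 0$. For $z$ in the upper half-plane $\C^+$ and $x \in \R$, put
\[
h_z(x) = \frac{zx}{z - x} = \frac{z^2}{z - x} - z.
\]
By the free L\'evy-Khintchine formula, the Voiculescu transform of $X(t)$ is
\begin{equation}
\label{Eq:LK}
\phi_{X(t)}(z) = t \left[ \eta + \frac{a}{z} + \int_{\R} \bigl( h_z(x) - x \chf{[-1,1]}(x) \bigr) \,d\rho(x) \right].
\end{equation}
The generating triple $(\eta, a, \rho)$ consists of $\eta \in \R$, $a \geqslant 0$, and a measure $\rho$ with $\rho(\set{0}) = 0$ and $\int \min(1, x^2) \,d\rho < \infty$. The process can be rebuilt from its triple as follows.

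\begin{Thm}[Free L\'evy-It\^o decomposition, {\cite[Theorems 6.4, 6.5]{BNT05}}]
\label{Thm:Levy-Ito}
There exist a free Brownian motion $S$ and a free Poisson random measure $M$ on $\R_+ \times \R$ with intensity $\mathrm{Leb} \otimes \rho$, free from each other, such that as $\eps \searrow 0$, the operators
\[
X_\eps(t) = t \Bigl( \eta - \int_{\set{\eps < \abs{x} \leqslant 1}} x \,d\rho(x) \Bigr) + \sqrt{a}\, S(t) + \int_{(0,t] \times \set{\abs{x} > \eps}} x \,dM
\]
converge in probability to an operator with the distribution of $X(t)$.
\end{Thm}

From now on $X(t)$ denotes this limit. Let $p : \R \rightarrow \R$ be a continuous function with
\begin{equation}
\label{Eq:p}
p(x) = b x + c x^2 + o(x^2) \quad \text{as } x \rightarrow 0.
\end{equation}
By Taylor's theorem, this holds whenever $p(0) = 0$, $p'(0) = b$ and $p''(0) = 2c$. Define
\begin{equation}
\label{Eq:Xp}
X^p(t) = b X(t) + a c t + \int_{(0,t] \times \R} (p(x) - b x) \,dM.
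\end{equation}
The integral exists by Lemma~\ref{Lemma:Integral} below. For $p(x) = x^k$ we get the $k$-th variation of the process, namely $X^{(1)} = X$ and
\[
X^{(k)}(t) = a t \delta_{k,2} + \int_{(0,t] \times \R} x^k \,dM, \qquad k \geqslant 2.
\]

Our purpose is to give a short proof of the main theorem of Anshelevich and Wang.

\begin{Thm}[{\cite[Theorems 2 and 18]{AW}}]
\label{Thm:Main}
For every $N$, let $X_{1,N}, X_{2,N}, \ldots$ be free self-adjoint operators with a common distribution $\mu_N$, affiliated to a $W^\ast$-probability space. Assume that $\sum_{i=1}^{[Nt]} X_{i,N} \rightarrow X(t)$ in distribution for all $t \geqslant 0$, or just for $t = 1$. Let $p$ be a continuous real function satisfying \eqref{Eq:p}. Then $X^p$ is a free L\'evy process, and for every $t \geqslant 0$,
\[
\sum_{i=1}^{[Nt]} p(X_{i,N}) \rightarrow X^p(t)
\]
in distribution as $N \rightarrow \infty$. In particular, $\sum_{i=1}^{[Nt]} X_{i,N}^k \rightarrow X^{(k)}(t)$ in distribution for every $k \geqslant 1$.
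\end{Thm}

No moments are assumed, the growth of $p$ is arbitrary, and $\int_{-1}^1 \abs{x} \,d\rho$ may be infinite.

The proof is built around one linear functional.

\begin{Defn}
Let $\mc{D}$ be the space of bounded continuous functions $f : \R \rightarrow \C$ which have an expansion $f(x) = f_1 x + f_2 x^2 + o(x^2)$ at zero. For $f \in \mc{D}$, put
\[
L f = \eta f_1 + a f_2 + \int_{\R} \bigl( f(x) - f_1 x \chf{[-1,1]}(x) \bigr) \,d\rho(x).
\]
\end{Defn}

The integrand is bounded and $O(x^2)$ at zero, so it is $\rho$-integrable. The function $h_z$ is bounded and $h_z(x) = x + x^2/z + O(x^3)$. Hence \eqref{Eq:LK} says that $\phi_{X(t)}(z) = t L h_z$, and moreover
\begin{equation}
\label{Eq:Composition}
h_z \circ p \in \mc{D}, \qquad h_z(p(x)) = b x + \Bigl( c + \frac{b^2}{z} \Bigr) x^2 + o(x^2).
\end{equation}
We will show that the hypothesis of Theorem~\ref{Thm:Main} implies $N \int f \,d\mu_N \rightarrow L f$ for all $f \in \mc{D}$, and that $\phi_{X^p(t)}(z) = t L(h_z \circ p)$. The theorem then follows by taking $f = h_z \circ p$.

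\subsection*{Prior results}

As in \cite{AW}, we use the limit theorem of Bercovici and Pata \cite{BP} once in each direction. The saving comes in the rest of the argument. In \cite{AW}, the generating pair of the limit is computed and converted into a generating triple. The limit is then given its own L\'evy-It\^o decomposition, whose Poisson random measure is compared with $M$ through a change of variables formula \cite[Lemma 16]{AW}. Finally, the cutoffs $\abs{p(x)} > \eps$ and $\abs{x} > \eps$ in the two decompositions are reconciled. We need none of these steps, because we start from the operator \eqref{Eq:Xp} and read off its transform.

The commutative theorem goes back to Avram and Taqqu \cite{AT}. The functional $L$ is the generator, evaluated at the origin, of the classical L\'evy process with the same triple. Describing the convergence of arrays by generators and test functions is a classical method; see \cite[Chapter IX]{Feller}, and \cite[Section 4.2]{Jacod} for its use with power variations.

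In the free case, higher variations of bounded processes were studied in \cite{Ans}. Ben Arous and Kargin \cite{BAK} obtained free Poisson integrals as limits of sums $\sum_i f(X_{i,N})$, for bounded $f$ with compact support in a set on which $N \mu_N$ converges. When the array consists of the increments of the process itself, the sums of powers converge even in probability. This was shown in \cite{AW} for free compound Poisson processes, and by Yang \cite[Section 8]{Yang} in general. We do not reprove these statements, or the results of \cite{AW} on joint convergence.

The tools in Section~\ref{Sec:Background} are not new. Lemma~\ref{Lemma:Integral} is a variant of the construction in \cite[Section 4]{BNT05}; see \cite{CLT} for a general theory of such integrals. The appendix uses the subordination formula for convolution powers \cite{BB04} and the fixed point approach of Belinschi and Bercovici \cite{BB07}. Closely related uses of subordination in limit theorems appear in \cite{CG,BPV,BWZ}.

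Section~\ref{Sec:Background} states the facts we quote and constructs the integral with respect to $M$. Section~\ref{Sec:Variations} contains the proof of Theorem~\ref{Thm:Main}. In the appendix we prove the Bercovici-Pata theorem and the continuity theorem for infinitely divisible laws, in the form used here, so that neither has to be taken on trust.

\section{Background and free Poisson integrals}
\label{Sec:Background}

\subsection{Affiliated operators}

Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state, and let $\tilde{\mc{A}}_{sa}$ be the set of self-adjoint operators affiliated to it. Convergence in distribution means weak convergence of spectral distributions, and $Y_n \rightarrow Y$ in probability means that $Y_n - Y \rightarrow 0$ in distribution. Under convergence in probability, $\tilde{\mc{A}}_{sa}$ is a complete metrizable real topological vector space \cite{Nelson}. Convergence in probability implies convergence in distribution \cite[Proposition 2.19]{BNT02}.

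\subsection{Free convolution and limit theorems}

The Cauchy transform of a finite positive measure $\sigma$ on $\R$ is $G_\sigma(z) = \int (z - x)^{-1} \,d\sigma(x)$, $z \in \C^+$. By the Stieltjes continuity theorem, $\sigma_N \rightarrow \sigma$ weakly if and only if $\sigma_N(\R) \rightarrow \sigma(\R)$ and $G_{\sigma_N} \rightarrow G_\sigma$ pointwise on $\C^+$; a non-empty open subset of $\C^+$ is enough.

We use the following basic facts from \cite[Section 5]{BV}. For a probability measure $\mu$, the function $F_\mu = 1/G_\mu$ satisfies $\Im F_\mu(z) \geqslant \Im z$, and $F_\mu(iy) \sim iy$ as $y \rightarrow \infty$. The Voiculescu transform $\phi_\mu$ is defined on a cone $\Gamma = \set{x + iy : y > \max(\abs{x}, \beta)}$ by inverting $F_\mu$, so that
\begin{equation}
\label{Eq:Inverse}
F_\mu(w + \phi_\mu(w)) = w, \qquad F_\mu(z) + \phi_\mu(F_\mu(z)) = z
\end{equation}
for $w \in \Gamma$ and for $z = iy$ with $y$ large. The sum of free operators with distributions $\mu$ and $\nu$ has distribution $\mu \boxplus \nu$, and $\phi_{\mu \boxplus \nu} = \phi_\mu + \phi_\nu$ on a common cone. The measure $\mu$ is $\boxplus$-infinitely divisible if and only if $\phi_\mu$ extends to an analytic map from $\C^+$ to the closed lower half-plane. In that case the second identity in \eqref{Eq:Inverse} holds on all of $\C^+$, by analytic continuation.

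Three infinitely divisible examples will be needed. A constant $\gamma$ has transform $\gamma$. For real $x$, the semicircular operator $x S(t)$ has transform $x^2 t/z$, and $x$ times a free Poisson operator of rate $\lambda$ has transform $\lambda h_z(x)$.

The two parts of the next proposition are forms of results from \cite{BV} and \cite{BP}, respectively. Both are proved in the appendix.

\begin{Prop}
\label{Prop:Limit}
Let $\nu$ be a probability measure on $\R$.
\begin{enumerate}
\item[(a)]
Let $\nu_N$ be $\boxplus$-infinitely divisible. Then $\nu_N \rightarrow \nu$ weakly if and only if $\nu$ is $\boxplus$-infinitely divisible and $\phi_{\nu_N}(z) \rightarrow \phi_\nu(z)$ for all $z \in \C^+$.
\item[(b)]
Let $\mu_N$ be probability measures and let $n_N \rightarrow \infty$ be integers. Then $\mu_N^{\boxplus n_N} \rightarrow \nu$ weakly if and only if $\nu$ is $\boxplus$-infinitely divisible and $n_N \int h_z \,d\mu_N \rightarrow \phi_\nu(z)$ for all $z \in \C^+$.
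\end{enumerate}
\end{Prop}

\subsection{Integration against a free Poisson random measure}

Write $m = \mathrm{Leb} \otimes \rho$. The random measure $M$ assigns to each Borel set $E$ with $m(E) < \infty$ a free Poisson operator $M(E)$ of rate $m(E)$. It is finitely additive, and its values on disjoint sets are free. For a real simple function $g = \sum_j x_j \chf{E_j}$, with $E_j$ disjoint and of finite measure, put $\int g \,dM = \sum_j x_j M(E_j)$. This is linear in $g$.

Let $\mc{K}$ be the space of real Borel functions $g$ on $\R_+ \times \R$ with
\[
\norm{g}_0 = \int \min(1, \abs{g}) \,dm < \infty,
\]
equipped with the pseudometric $\norm{g - g'}_0$. If $g_n \rightarrow g \in \mc{K}$ pointwise and $\abs{g_n} \leqslant \abs{g}$, then $\norm{g_n - g}_0 \rightarrow 0$ by dominated convergence. In particular, simple functions are dense in $\mc{K}$. If $q$ is a real Borel function on $\R$ which is $O(x^2)$ at zero, then $\chf{(s,t]} \otimes q \in \mc{K}$. All the integrands in the introduction are of this form.

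\begin{Lemma}
\label{Lemma:Integral}
The integral extends uniquely to a continuous linear map $\mc{K} \rightarrow \tilde{\mc{A}}_{sa}$. For $g \in \mc{K}$, the distribution of $\int g \,dM$ is $\boxplus$-infinitely divisible, with Voiculescu transform $\int h_z \circ g \,dm$.
\end{Lemma}

\begin{proof}
For simple $g$ the second assertion holds, since the operators $x_j M(E_j)$ are free and have transforms $m(E_j) h_z(x_j)$. The function $h_z$ is bounded, Lipschitz, and vanishes at zero. Therefore $h_z \circ g$ is integrable for all $g \in \mc{K}$, and
\begin{equation}
\label{Eq:Lipschitz}
\int \abs{h_z \circ g - h_z \circ g'} \,dm \leqslant C_z \norm{g - g'}_0.
\end{equation}
If $g_n$ are simple and $\norm{g_n}_0 \rightarrow 0$, then \eqref{Eq:Lipschitz} and Proposition~\ref{Prop:Limit}(a) with $\nu = \delta_0$ show that $\int g_n \,dM \rightarrow 0$ in probability. Being linear, the integral is thus uniformly continuous on simple functions, and it extends to $\mc{K}$ because $\tilde{\mc{A}}_{sa}$ is complete. The second assertion passes to the limit, again by \eqref{Eq:Lipschitz} and Proposition~\ref{Prop:Limit}(a).
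\end{proof}

The integrals in \cite{BNT05,AW} are limits in probability along dominated simple approximations and truncations, so they agree with this one. By construction, if $g$ vanishes outside a Borel set $B$, then $\int g \,dM$ is affiliated to the von Neumann algebra generated by the $M(E)$ with $E \subset B$.

\section{Convergence to the higher variations}
\label{Sec:Variations}

We first pass from the functions $h_z$ to all of $\mc{D}$.

\begin{Lemma}
\label{Lemma:Test}
Let $\mu_N$ be probability measures such that $N \int h_z \,d\mu_N \rightarrow L h_z$ for all $z \in \C^+$. Then $N \int f \,d\mu_N \rightarrow L f$ for all $f \in \mc{D}$.
\end{Lemma}

\begin{proof}
Let $u(x) = x/(1 + x^2)$ and $v(x) = x^2/(1 + x^2)$. Every $f \in \mc{D}$ can be written as $f = f_1 u + \tilde{f} v$, where
\[
\tilde{f}(x) = f(x) + \frac{f(x) - f_1 x}{x^2}, \qquad \tilde{f}(0) = f_2,
\]
is bounded and continuous. Hence
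\begin{equation}
\label{Eq:Split}
N \int f \,d\mu_N = f_1 \gamma_N + \int \tilde{f} \,d\sigma_N, \qquad L f = f_1 \gamma + \int \tilde{f} \,d\sigma,
\end{equation}
with the real numbers $\gamma_N = N \int u \,d\mu_N$ and $\gamma = L u$, and the finite positive measures $\sigma_N = N v \mu_N$ and $\sigma = a \delta_0 + v \rho$. Since $\tilde{h}_z(x) = \frac{1 + z^2}{z - x} - z$, the hypothesis reads
\[
\gamma_N - z \sigma_N(\R) + (1 + z^2) G_{\sigma_N}(z) \rightarrow \gamma - z \sigma(\R) + (1 + z^2) G_\sigma(z).
\]
At $z = i$, the real and imaginary parts give $\gamma_N \rightarrow \gamma$ and $\sigma_N(\R) \rightarrow \sigma(\R)$. It follows that $G_{\sigma_N}(z) \rightarrow G_\sigma(z)$ for $z \neq i$. So $\sigma_N \rightarrow \sigma$ weakly, and \eqref{Eq:Split} gives the claim.
\end{proof}

Next we compute the transform of the proposed limit.

\begin{Lemma}
\label{Lemma:Transform}
The family $X^p$ defined by \eqref{Eq:Xp} is a free L\'evy process. The distribution of $X^p(t)$ is $\boxplus$-infinitely divisible, and $\phi_{X^p(t)}(z) = t L(h_z \circ p)$.
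\end{Lemma}

\begin{proof}
For $0 < \eps < 1$, let $B_\eps = (0,t] \times \set{\abs{x} > \eps}$ and
\[
Y_\eps = b X_\eps(t) + a c t + \int_{B_\eps} (p(x) - b x) \,dM.
\]
By Theorem~\ref{Thm:Levy-Ito} and the continuity of the integral, $Y_\eps \rightarrow X^p(t)$ in probability as $\eps \searrow 0$, and so in distribution. By the linearity of the integral,
\[
Y_\eps = t \Bigl( b \eta + a c - \int_{\set{\eps < \abs{x} \leqslant 1}} b x \,d\rho(x) \Bigr) + b \sqrt{a}\, S(t) + \int_{B_\eps} p(x) \,dM.
\]
These three terms are free and have $\boxplus$-infinitely divisible distributions. Adding their transforms, the last of which is given by Lemma~\ref{Lemma:Integral}, we get
\[
\phi_{Y_\eps}(z) = t \left[ \eta b + a \Bigl( c + \frac{b^2}{z} \Bigr) + \int_{\set{\abs{x} > \eps}} \bigl( h_z(p(x)) - b x \chf{[-1,1]}(x) \bigr) \,d\rho(x) \right].
\]
By \eqref{Eq:Composition} and dominated convergence, this tends to $t L(h_z \circ p)$. Proposition~\ref{Prop:Limit}(a) now gives the statements about the distribution of $X^p(t)$.

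The same computation on $(s,t]$ shows that $X^p(t) - X^p(s)$ has transform $(t - s) L(h_z \circ p)$. So its distribution depends only on $t - s$, and by Proposition~\ref{Prop:Limit}(a) it tends to $\delta_0$ as $t - s \rightarrow 0$. This increment is affiliated to the von Neumann algebra generated by $S(t) - S(s)$ and the $M(E)$ with $E \subset (s,t] \times \R$. For disjoint intervals these algebras are free, because $S$ has free increments, $M$ takes free values on disjoint sets, and $S$ is free from $M$. Finally, $X^p(0) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By assumption, $\mu_N^{\boxplus N}$ converges to the distribution of $X(1)$. So by Proposition~\ref{Prop:Limit}(b), $N \int h_z \,d\mu_N \rightarrow \phi_{X(1)}(z) = L h_z$ for all $z \in \C^+$, and Lemma~\ref{Lemma:Test} applies.

The case $t = 0$ is trivial, so let $t > 0$. The operators $p(X_{i,N})$ are free, and their common distribution $\mu_N^p$ is the image of $\mu_N$ under $p$. By Lemma~\ref{Lemma:Test} with $f = h_z \circ p$, and by Lemma~\ref{Lemma:Transform},
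\[
[Nt] \int h_z \,d\mu_N^p = \frac{[Nt]}{N} \cdot N \int h_z \circ p \,d\mu_N \rightarrow t L(h_z \circ p) = \phi_{X^p(t)}(z)
\]
for all $z \in \C^+$. By Proposition~\ref{Prop:Limit}(b), the distribution $(\mu_N^p)^{\boxplus [Nt]}$ of $\sum_{i=1}^{[Nt]} p(X_{i,N})$ converges weakly to that of $X^p(t)$.
\end{proof}

\begin{Remark}
The generating triple of $X^p$, which is computed in \cite{AW}, was not needed, but it can now be read off. For $f \in \mc{D}$, the two coefficients of $f \circ p$ are $b f_1$ and $c f_1 + b^2 f_2$. Therefore $f \mapsto L(f \circ p)$ is the functional associated with the triple $(\eta^p, a b^2, \rho^p)$, where $\rho^p$ is the image of $\rho$ under $p$, restricted to $\R \setminus \set{0}$, and
\[
\eta^p = b \eta + a c + \int_{\R} \bigl( p(x) \chf{[-1,1]}(p(x)) - b x \chf{[-1,1]}(x) \bigr) \,d\rho(x).
\]
\end{Remark}

\appendix

\section{Proof of the limit theorems}

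Both parts of Proposition~\ref{Prop:Limit} are cases of the following lemma.

\begin{Lemma}
\label{Lemma:Inversion}
Let $\psi_N$ be analytic functions on $\C^+$ with $\Im \psi_N \leqslant 0$, and let $\omega_N : \C^+ \rightarrow \C^+$ satisfy
\begin{equation}
\label{Eq:Fixed}
\omega_N(z) + \psi_N(\omega_N(z)) = z, \qquad z \in \C^+.
\end{equation}
Let $\nu$ be a probability measure. Then $\omega_N \rightarrow F_\nu$ pointwise if and only if $\nu$ is $\boxplus$-infinitely divisible and $\psi_N \rightarrow \phi_\nu$ pointwise.
\end{Lemma}

\begin{proof}
By Montel's theorem, every subsequence of $(\psi_N)$ has a further subsequence which converges locally uniformly, either to $\infty$ or to an analytic function $\psi$ with $\Im \psi \leqslant 0$.

Suppose that $\omega_N \rightarrow F_\nu$. Passing to the limit in \eqref{Eq:Fixed} along such a subsequence rules out $\infty$ and gives $F_\nu(z) + \psi(F_\nu(z)) = z$. Substituting $z = w + \phi_\nu(w)$ and using \eqref{Eq:Inverse}, we find that $\psi = \phi_\nu$ on a cone. So $\nu$ is $\boxplus$-infinitely divisible, and every subsequential limit of $(\psi_N)$ equals $\phi_\nu$.

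Conversely, suppose that $\nu$ is $\boxplus$-infinitely divisible and $\psi_N \rightarrow \phi_\nu$ pointwise, hence locally uniformly. Fix $z \in \C^+$. By \eqref{Eq:Inverse}, the function $w + \phi_\nu(w)$ is non-constant and takes the value $z$ at $w = F_\nu(z)$. By Hurwitz's theorem, for large $N$ there are points $w_N \rightarrow F_\nu(z)$ with $w_N + \psi_N(w_N) = z$. Both $w_N$ and $\omega_N(z)$ are fixed points of the analytic self-map $w \mapsto z - \psi_N(w)$ of $\C^+$. This map is not the identity, since its imaginary part is at least $\Im z$. By the Schwarz lemma it has at most one fixed point. Thus $\omega_N(z) = w_N \rightarrow F_\nu(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Limit}]
For (a), apply the lemma to $\omega_N = F_{\nu_N}$ and $\psi_N = \phi_{\nu_N}$.

For (b), write $n = n_N$ and $\nu_N = \mu_N^{\boxplus n}$, and put
\[
\omega_N(z) = \frac{1}{n} z + \frac{n-1}{n} F_{\nu_N}(z), \qquad \psi_N(z) = (n - 1) \bigl( z - F_{\mu_N}(z) \bigr).
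\]
Then $\omega_N$ maps $\C^+$ to itself and $\Im \psi_N \leqslant 0$. Let $z = iy$ with $y$ large, and let $w = F_{\nu_N}(z)$. By \eqref{Eq:Inverse}, $z = w + n \phi_{\mu_N}(w)$. So $\omega_N(z) = w + \phi_{\mu_N}(w)$, and $F_{\mu_N}(\omega_N(z)) = w$. By analytic continuation, $F_{\mu_N} \circ \omega_N = F_{\nu_N}$ on $\C^+$. Consequently
\[
\omega_N(z) + \psi_N(\omega_N(z)) = n \omega_N(z) - (n - 1) F_{\nu_N}(z) = z,
\]
and the lemma applies. It remains to translate its two conditions.

Since $n \rightarrow \infty$, we have $\omega_N \rightarrow F_\nu$ if and only if $F_{\nu_N} \rightarrow F_\nu$, that is, if and only if $\nu_N \rightarrow \nu$ weakly. Next, fix $z \in \C^+$ and put
\[
E_N = z - F_{\mu_N}(z), \qquad K_N = \int h_z \,d\mu_N = \frac{z^2}{F_{\mu_N}(z)} - z.
\]
Then
\[
K_N = \frac{z E_N}{z - E_N}, \qquad E_N = \frac{z K_N}{z + K_N}.
\]
If one of the sequences $\psi_N(z) = (n - 1) E_N$ and $n K_N$ converges, then $E_N$ and $K_N$ both tend to zero, and so the other sequence has the same limit. Thus $\psi_N(z) \rightarrow \phi_\nu(z)$ if and only if $n \int h_z \,d\mu_N \rightarrow \phi_\nu(z)$.
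\end{proof}

\end{document}
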